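# How far does a population lag behind a shifting climate? Sharp front asymptotics at and near the critical speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate a pulled reaction–diffusion front that follows the moving edge of its habitat. When the edge moves exactly at the spreading speed, the front in $\mathbb R^d$ lags behind it by
$$(3\pi^2t)^{1/3}+\frac{d+2}4+\frac{|y|^2}{12t}+o(1),$$
where $y$ is the transverse variable. No term depends on the initial datum. In one dimension, a single explicit ODE gives the lag uniformly across the critical speed, and also for time-dependent speeds. These results answer open questions of Liang, Zhang and Zhang and of Lam and Wu.

## 1. Introduction

### 1.1 Setting

In the frame of a habitat edge moving at speed $c(t)$, the population density solves
$$u_t=\Delta u+c(t)u_x+f(x,u),\qquad t>0,\quad (x,y)\in\mathbb R\times\mathbb R^{d-1}.\tag{1}$$
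The favourable habitat is on the left, where the reaction is $g$. We assume:

**(G)** $g\in C^2([0,\infty))$, $g(0)=g(1)=0$, $g'(0)=1$, $g'(1)<0$, $g>0$ on $(0,1)$ and $g<0$ on $(1,\infty)$. The equation $\phi''+2\phi'+g(\phi)=0$ has a decreasing solution with $\phi(-\infty)=1$ and $\phi(z)\sim Bze^{-z}$ at $+\infty$, where $B>0$.

**(F)** $f(x,s)$ is measurable in $x$ and locally Lipschitz in $s$, uniformly in $x$. It satisfies $f(x,s)\le g(s)$, and $|f(x,s)-r(x)s|\le Cs^2$ for $s\in[0,1]$. For some $L$, we have $f=g$ when $x\le-L$, and $r\le r_+<1$ when $x\ge L$.

Condition (G) says that the front is pulled, with speed 2. It follows from the KPP inequality $g(s)\le s$ but also allows a weak Allee effect. Beyond the edge the medium may be bistable, lethal, or KPP with a lower growth rate. No monotonicity in $x$ is assumed.

The datum $u_0\ge0$ is bounded, continuous, nonzero and compactly supported. If $d=1$, it need only vanish for large $x$.

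Two normalizations enter the results. First, $(e^z\phi)''=O(z^2e^{-z})$, so exactly one translate of $\phi$ has no constant term in the expansion of $e^z\phi$. We use this translate and its constant $B$:
$$\phi(z)=\phi_0(z)+O(e^{-7z/4}),\qquad \phi_0(z):=Bze^{-z}.\tag{2}$$
The same estimate holds for two derivatives.

Second, $r\le1$, so $\psi''=(1-r)\psi$ has a positive, convex solution that decays exponentially at $+\infty$. Normalize it by
$$\psi(x)=a-x\qquad(x\le-L).$$
This defines the *effective edge* $a$. For example, if $r$ jumps from $1$ to $r_+$ at $0$, then $a=(1-r_+)^{-1/2}$.

### 1.2 Results

**Theorem 1 (critical speed).** *Let $c=2$. If $d\ge2$, assume also $g(s)\le s$. Then for every $Y>0$, as $t\to\infty$,*
$$\sup_{x\ge-2t,\ |y|\le Y\sqrt t}\left|u(t,x,y)-\phi\Big(x-a+(3\pi^2t)^{1/3}+\frac{d+2}4+\frac{|y|^2}{12t}\Big)\right|\to0 .$$
*If $d=1$, the error is $O(t^{-1/3})$.*

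Without the edge, the delay is $\frac{d+2}2\log t+\frac{|y|^2}{4t}+O(1)$, and the bounded term depends on $u_0$ [5, 9, 10]. The edge recedes to infinite distance from the front. Nevertheless it turns the logarithm into a power, makes the front three times flatter, and erases the dependence on $u_0$.

In one dimension, Theorem 1 is a case of the following law for the lag $R$:
$$\Big(1-\frac3{2R}\Big)R'=c-2+\frac{\pi^2}{R^2}.\tag{3}$$

**Theorem 2 (uniform law).** *Let $d=1$ and $\bar c>2$. For constant $c=2+\delta$, let $R_c$ solve (3) with $R_c(0)=2$. There are $\delta_0,T,C>0$ such that for all $c\in[2-\delta_0,\bar c]$, $t\ge T$ and $x\ge-ct$,*
$$\phi(x-a+R_c+\mathsf E)-\frac C{R_c}\le u(t,x)\le\phi(x-a+R_c-\mathsf E)+\frac C{R_c},\qquad \mathsf E=C\big(t^{-1/3}+|\delta|^{1/2}\big).$$
*Moreover, as $(t,c)\to(\infty,2)$, locally uniformly in $x$,*
$$u(t,x)=B\psi(x)\exp\Big(a-x-\big(1+\tfrac\delta4\big)R_c+O\big(\mathsf E+\delta_+^{3/2}R_c^{1/2}\big)\Big).\tag{4}$$

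The error $\mathsf E$ vanishes however $(t,c)$ tends to $(\infty,2)$, in particular throughout the crossover $t\asymp|\delta|^{-3/2}$. For fixed $c$ and $t\to\infty$, integrating (3) gives
$$R_c(t)=\begin{cases}\pi|\delta|^{-1/2}+o(1),&c<2,\\[2pt] (3\pi^2t)^{1/3}+\frac34+O(t^{-1/3}),&c=2,\\[2pt] \delta t+\frac32\log t+\frac{\pi^2}{2\sqrt\delta}+\frac32\log\frac{\delta^{3/2}}\pi+O(\delta)+o(1),&c>2.\end{cases}\tag{5}$$

**Theorem 3 (variable speed).** *Let $d=1$, $c\in C^1$, $c(t)\to2$ and $c'(t)=O(t^{-3/2-\nu})$ for some $\nu>0$. Let $R\ge2$ be any solution of (3) for large $t$. There is $C$ such that, uniformly for $x\ge-\int_0^tc$,*
$$\phi(x-a+R+C)-o(1)\le u(t,x)\le\phi(x-a+R-C)+o(1).$$
*If $\int^\infty R^{-3}dt=\infty$, this holds with $C=0$.*

For instance, suppose the edge is at $2t+\kappa t^\beta$ in the fixed frame, with $\kappa>0$ and $\frac13<\beta<\frac12$. Then the front is at
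$$2t-\Big(\frac{\pi^2}{\kappa^2(1-2\beta)}+o(1)\Big)t^{1-2\beta}.$$
Theorem 3 fails for $\nu=0$. Indeed, for $\beta=\frac12$, equation (3) gives the delay $(\frac34+\pi^2\kappa^{-2}+o(1))\log t$. For large $\kappa$ this is less than Bramson's $\frac32\log t$, which is impossible because $f\le g$.

### 1.3 Previous work and what is new

Spreading speeds in shifting habitats are well understood [1, 4, 14, 15]. For a front that follows an edge moving at or above its own speed, those results locate it only up to $o(t)$. Two papers pose the finer question.

- Liang, Zhang and Zhang [15] treat KPP–bistable media. For $c$ at least the KPP speed $c_m$, they show that the rightward delay is at least logarithmic and leave its size open. They also leave open the case $c\le-c_m$ with bistable speed $c_b=0$.
- Lam and Wu [13] find logarithmic corrections for piecewise constant logistic media whose better habitat is ahead of the edge. They list the opposite case as open [13, Table 2].

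Both models satisfy (G) and (F) after scaling. Theorem 2 shows that Bramson's logarithm persists above the critical speed, and that at the critical speed the delay is not logarithmic.

**Corollary 4.** *In the model of [15], with $\lambda=c_m/2$, the rightmost point at which $u=\varrho\in(0,1)$ satisfies*
$$E^+_\varrho(t)=\begin{cases}(c_m-c)t-\frac3{2\lambda}\log t+O(1),&c>c_m,\\ -(3\pi^2t/\lambda)^{1/3}+C_\varrho+O(t^{-1/3}),&c=c_m,\end{cases}$$
*with $C_\varrho$ independent of $u_0$. If $c\le-c_m$ and $c_b=0$, then $u\to0$ uniformly for every compactly supported datum.*

The closest earlier results concern one-dimensional branching Brownian motion killed at a wall. Its survival probability solves a Dirichlet version of (1), with $g$ given by an offspring generating function.

- At $c=2$, Kesten [12] found the $t^{1/3}$ law. Berestycki, Berestycki and Schweinsberg [2] reached $O(1)$ precision. Maillard and Schweinsberg [17] proved convergence to a wave, including the constant $3/4$. This is the analogue of Theorem 1 for $d=1$, without a rate.
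- Fixed $c>2$ is treated in [11], and the stationary problem as $c\uparrow2$ in [2]. Bounds as $c\downarrow2$ are in [16]. Further work on that limit is announced in [3]; I have not seen it.
- Derrida and Simon [7] predicted the leading-order form of (3) by nonrigorous arguments, following Brunet and Derrida [6].

Those proofs rely on a branching representation, which is unavailable under (G) and (F). To my knowledge, the following are new even for the logistic equation with an absorbing wall (see Section 7): Theorem 1 for $d\ge2$, the rate for $d=1$, the uniform error in Theorem 2, and Theorem 3.

**Method.** Between the front and the edge, $u$ nearly solves a linear Dirichlet problem on a moving interval. We describe it by the classical sine–Gaussian profile, used for branching Brownian motion in [18]. We join this profile to $\phi$ on one side and to $\psi$ on the other, with correctors that give the joining errors a sign. This produces sub- and supersolutions in the spirit of [8]. At the critical speed their velocities are accurate to $O(R^{-4})$, which is enough for their positions to merge.

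## 2. Two correctors

Translate $x$ so that $a=0$, and enlarge $L$ so that $L\ge2$. Below, $C,\gamma,\kappa$ are positive constants that may change from line to line. Comparison with $s'=g(s)$ gives
$$0\le u\le1+Ce^{-\gamma t}.\tag{6}$$

**Front corrector.** Put $p(z)=\min(1,e^{-3z/2})$. There are $\theta\in C^2_b(\mathbb R)$ and $\beta\in\mathbb R$ such that
$$-\theta''-2\theta'-g'(\phi)\theta=p,\qquad\theta(-\infty)>0,\qquad\theta=\beta\phi_0+O(e^{-3z/2})\ \text{ at }+\infty,\tag{7}$$
where the last estimate holds with two derivatives.

Indeed, $g'(1)<0$, so the equation has a bounded solution near $-\infty$, which tends to $1/|g'(1)|$. Continue it to $\mathbb R$. For $z>1$, the function $\vartheta=e^z\theta$ satisfies $\vartheta''=O(ze^{-z})\vartheta-e^{-z/2}$. Hence $\vartheta=\beta_1z+\beta_2+O(e^{-z/2})$. Since $e^z\phi'=B(1-z)+O(e^{-3z/4})$, adding a multiple of $\phi'$ removes $\beta_2$.

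**Edge corrector.** There is $\chi\in W^{2,\infty}(\mathbb R)$ with $\inf\chi>0$ and
$$\chi=\chi_0\text{ (a constant) for }x\le-L,\qquad-\chi''+(1-r)\chi=1\text{ for }x>-L.\tag{8}$$
To obtain it, solve the Neumann problem on $[-L,\infty)$. A small positive constant is a subsolution. A supersolution is $C-j(x)$, with $C$ large and $j\in C_c^\infty$ equal to $(x+L)^2/2$ on $[-L,L]$.

## 3. The barriers

The operators $\nabla$ and $\Delta'$ act on $y$ only, and vanish if $d=1$. Write
$$\mathcal D=\partial_t-\Delta-c\partial_x,\qquad\mathcal L=\mathcal D-1,\qquad\mathcal NU=\mathcal DU-f(x,U).$$
Let $R(t,y)>0$, $\varepsilon(t,y)>0$ and $\eta(t)$ be given, with the continuous derivatives used below. Set
$$z=x+R,\qquad\xi=\frac zR,\qquad k(\xi)=\sin^2\frac{\pi\xi}2,\qquad V=\frac{R_t-\Delta'R+c|\nabla R|^2}{1+|\nabla R|^2}.$$
For $0<z<R$ define
$$S=R\sin\pi\xi,\qquad E=-\frac{cz}2+\frac V{4R}(R^2-x^2),\qquad P=\frac B\pi Se^{E+\eta k(\xi)},\qquad H=\frac{\mathcal LP}P.$$
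Finally, put
$$A=Be^{-cR/2+VR/4+\eta},\qquad[F]=|F_t|+|\Delta'F|+\sqrt\varepsilon\,|\nabla F|.$$

**Proposition 5.** *There are $K_1,\varepsilon_0,\kappa,C>0$, depending only on $f,g,\bar c$, with the following property. Let $\sigma=\pm1$, and let $c_0\in[2,\bar c]$ be a constant. Suppose that on a region $\Omega$ of the variables $(t,y)$:*

- **(A1)** $R^{-2}+|V|/R+|c-2-V|+|\nabla R|^2+|\Delta'R|+R|c'|+R[V]+|\eta|/R^2\le\varepsilon$, *and* $[\varepsilon]\le\varepsilon^2$;
- **(A2)** $\varepsilon+|c-c_0|+|\eta'|+|\eta|/R\le\varepsilon_0$, *and* $\sigma\eta'\ge0$;
- **(A3)** $\sigma H\ge K_1\varepsilon^2$ *for* $0<z<R$.

*Then there is $U$, defined for $(t,y)\in\Omega$ and $x\in\mathbb R$, such that $\sigma\mathcal NU\ge0$ a.e. on $\{U>0\}$, and:*

- **(U1)** $|U-\phi(z)|\le C\varepsilon$ *and* $U\le e^{-c_0x/2-R/2}$;
- **(U2)** *if $\sigma=1$, then* $U\ge\min(1+\kappa\varepsilon,\ e^{-c_0x/2-c_0R})$;
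- **(U3)** *if $\sigma=-1$, then $U\le1-\kappa\varepsilon$, and $U\le0$ for $x\ge C\log R$;*
- **(U4)** $U=A\psi(x)e^{-cx/2}(1+O(\varepsilon))$ *as $\varepsilon\to0$, locally uniformly in $x$.*

*Proof.* We choose a large constant $K$, then $K_1$, and then $\varepsilon_0\ll K^{-2}$. In Steps 1–4, implied constants do not depend on $K$.

By (A1) and (A2), $R$ is large, $-2\varepsilon_0\le V\le c-2+\varepsilon_0$, and $R_t=V+O(\varepsilon)$. For a function $F(t,y,z)$, the chain rule then gives
$$\mathcal DF=-F_{zz}-2F_z+O\big([F]+\sqrt\varepsilon|\nabla F_z|+\varepsilon|F_z|+\varepsilon|F_{zz}|\big),\tag{9}$$
where derivatives in $t,y$ are taken at fixed $z$.

**Construction.** Let $\omega:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\Lambda(\xi)=\log\frac{\sin\pi\xi}{\pi\xi}$. For $-R<x<0$,
$$\frac P{|x|}=Ae^{-cx/2+n},\qquad n=\Lambda(x/R)-\frac{Vx^2}{4R}-\eta\sin^2\frac{\pi x}{2R}.$$
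For $z>0$ define
$$N=Ae^{-cx/2+\omega(-x)n},\qquad\tilde N=Ne^{\omega(x)(c-c_0)x/2},\qquad\Pi=N\psi+\sigma K\varepsilon\tilde N\chi,\qquad M=\frac\Pi{\phi_0(z)}.$$
The barrier is
$$U=\Phi\,\big(1+\omega(z)(M-1)\big),\qquad\Phi=\phi(z)+\sigma K\varepsilon\theta(z).$$
It is $C^1$, with locally bounded second spatial derivatives. By (7),
$$-\Phi_{zz}-2\Phi_z-g(\Phi)=(\sigma K+O(1))\varepsilon p.\tag{10}$$
For $z\ge1$ write $\Phi=b_0\phi_0+\Gamma$, with $b_0=1+\sigma K\varepsilon\beta$. By (2) and (7), $\Gamma$ and its first two $z$-derivatives are $O(e^{-7z/4}+K\varepsilon e^{-3z/2})$.

**Step 1: estimates for $z\ge1$, $x\le-L$.** Here $z|x|\ge R/2$, and $\Pi=PW$ with $W=1+\sigma K\varepsilon\chi_0/|x|$. Regarding $S$ as a function of $(x,R)$, we have $|S_R/S|\le C/z$. Thus $|\nabla\log P|\le C\sqrt\varepsilon$ at fixed $x$. Also
$$\frac{2P_x}P+c=\frac{2\pi}R\cot\frac{\pi x}R-\frac{Vx}R+\frac{2\eta k'}R=\frac2x+O\Big(\frac{|x|}{Rz}+\varepsilon|x|\Big).$$
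Since $W_{xx}+2W_x/x=0$ and $[\varepsilon]\le\varepsilon^2$, the product rule gives
$$\mathcal L(b_0\Pi)=\big(b_0H+O(K\varepsilon^2)\big)\Pi.\tag{11}$$

Next,
$$m:=\log M=\Lambda(\xi)+\frac{2+V-c}2z-\frac{Vz^2}{4R}+\eta k(\xi)+\log W.$$
We use the bounds
$$|\Lambda|\le\frac{C\xi^2}{1-\xi},\quad|\Lambda'|\le\frac{C\xi}{1-\xi},\quad|\Lambda''|\le\frac C{(1-\xi)^2},\quad\frac1{1-\xi}\le2z,\quad\frac{K\varepsilon}{|x|}\le2\varepsilon z.$$
Together with (A1), they show term by term that
$$|m|+|m_z|+|m_{zz}|+[m]+\sqrt\varepsilon|\nabla m_z|\le C\varepsilon z^3.$$
Moreover $m\le1+z/8$, by (A2) and $\Lambda\le0$. Therefore
$$|M-1|\le C\varepsilon z^3e^{z/8},\qquad|M_z|+|M_{zz}|+[M]+\sqrt\varepsilon|\nabla M_z|\le C\varepsilon z^6M.\tag{12}$$

**Step 2: the region $z\le2$.** By (9), (10) and (12), $\mathcal NU=\sigma K\varepsilon p+O(\varepsilon)$. Since $p\ge e^{-3}$ here, this has the sign $\sigma$ when $K$ is large.

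**Step 3: the region $z\ge2$, $x\le-L$.** Here $U=\Phi M=b_0\Pi+\Gamma M$. By (9) and (12),
$$\mathcal L(\Gamma M)=-M(\Gamma_{zz}+2\Gamma_z+\Gamma)+O(\varepsilon z^6)\big(e^{-7z/4}+K\varepsilon e^{-3z/2}\big)M.$$
The error is $O(\varepsilon pM+K\varepsilon^2\Pi)$. In the main term we may replace $\Gamma$ by $\Phi$, because $\phi_0''+2\phi_0'+\phi_0=0$. Using (10) and (11),
$$\mathcal NU=\big(b_0H+O(K\varepsilon^2)\big)\Pi+(\sigma K+O(1))\varepsilon pM+Mg(\Phi)-g(M\Phi).$$
The function $g(s)/s$ is locally Lipschitz. Hence
$$|Mg(\Phi)-g(M\Phi)|\le CM|M-1|\Phi^2\le C\varepsilon pM.$$
By (A3), $\sigma\mathcal NU\ge0$ when $K$, and then $K_1$, are large.

**Step 4: the region $x\ge-L$.** Now take derivatives at fixed $x$. On $[-L,0]$, the quantities $n,n_x,n_{xx},[n]$ are $O(\varepsilon)$. Thus $2N_x/N+c=O(\varepsilon)$, and
$$\frac{\mathcal LN}N=\frac{(c-V)^2}4-1+\eta'-\frac{c'x}2+O(\varepsilon)=\eta'+O\big(\varepsilon(1+|x|)\big).$$
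The exponential decay of $\psi$ gives $(1+|x|)(\psi+|\psi'|)N\le C\tilde N$ for small $\varepsilon_0$. Since $\psi''=(1-r)\psi$ and $\sigma\eta'\ge0$,
$$\sigma(\mathcal D-r)(N\psi)\ge-C\varepsilon\tilde N.$$
For $x\ge2$ we have $\tilde N=Ae^{-c_0x/2}$. So $\mathcal L\tilde N/\tilde N$ and $2\tilde N_x/\tilde N+c$ are $O(\varepsilon_0)$ throughout the region. By (8),
$$(\mathcal D-r)(\varepsilon\tilde N\chi)=\varepsilon\tilde N(1+O(\varepsilon_0)).$$

Finally, $U=J\Pi$, where $J=b_0+\Gamma/\phi_0$ is close to 1. Each of $\mathcal DJ$, $J_x$ and $\sqrt\varepsilon\nabla J$ is $O(K\varepsilon^2+e^{-R/2})=O(\varepsilon)$. Also $|U|\le C\tilde N\le Ce^{-3R/4}$, so $f(x,U)-rU=O(\varepsilon\tilde N)$ where $U>0$. Consequently
$$\sigma\mathcal NU\ge(K/2-C)\varepsilon\tilde N\ge0.$$

**Step 5: the pointwise bounds.** Property (U4) follows from $U=J\Pi$. For $z\ge2$, the formulas for $P$ and $A$ and the bounds on $V$ give
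$$e^{c_0x/2}|U|\le CRe^{-R+C\varepsilon_0R},\qquad e^{c_0x/2}U\ge\kappa\varepsilon e^{-c_0R/2-C\varepsilon_0R}\ \text{ if }\sigma=1.$$
With (12) and $\varepsilon\ge R^{-2}$, this proves (U1) and (U2) for $z\ge2$. For $z\le2$, (U1) is immediate.

Let $\sigma=1$. Since $\theta(-\infty)>0$ and $1-\phi\le Ce^{\gamma z}$, we have $U\ge1+\kappa\varepsilon$ for $z\le-C\log R$. For $-C\log R\le z\le2$ we have $U\ge\phi(2)/2\ge e^{-c_0x/2-c_0R}$. This completes (U2).

Let $\sigma=-1$. The bound $U\le1-\kappa\varepsilon$ follows from $\theta(-\infty)>0$ for very negative $z$, and from (U1) elsewhere. Lastly, $N\psi\le Ce^{-\gamma x}\tilde N$ for $x\ge0$, so $\Pi\le0$ for $x\ge C\log R$. ∎

To check (A3) we need to compute $H$.

**Lemma 6.** *If $d=1$, then $V=R'$ and*
$$H=\frac{(c-R')^2}4-1+\frac{\pi^2}{R^2}+\frac{3R'}{2R}-\frac{c'z}2+\frac{RR''}4\xi(2-\xi)+\eta'k-\frac{\pi^2}{R^2}\Big(\frac32\eta\cos\pi\xi+\eta^2k(1-k)\Big).\tag{13}$$
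*In any dimension, if $c=2$, $\eta=0$ and (A1) holds with $\varepsilon\le1$, then*
$$H=-R_t+\Delta'R-|\nabla R|^2+\frac{\pi^2}{R^2}+\frac{3V}{2R}+O(\varepsilon^2+R[V]).\tag{14}$$

*Proof.* First let $\eta=0$. We have
$$S_{xx}=-\frac{\pi^2S}{R^2},\qquad xS_x+RS_R=S,\qquad S_{RR}=\frac{x^2}{R^2}S_{xx},\qquad2E_x+c=-\frac{Vx}R.$$
Hence, with derivatives at fixed $x$,
$$\begin{aligned}H={}&\frac{S_R}S\big(R_t-\Delta'R-2\nabla R\cdot\nabla E-V\big)+\frac{\pi^2}{R^2}\Big(1+\frac{x^2|\nabla R|^2}{R^2}\Big)+\frac{3V}{2R}\\&+\frac{c^2}4-1-\frac{V^2x^2}{4R^2}+E_t-\Delta'E-|\nabla E|^2.\end{aligned}$$
By the definition of $V$, the first bracket equals $-\frac12(R^2-x^2)\nabla R\cdot\nabla(V/R)$. Since $|S_R/S|\le C/z$, expanding the derivatives of $E$ gives (14).

For $d=1$ the first bracket vanishes, which gives (13) with $\eta=0$. Multiplication by $e^{\eta k}$ adds
$$\eta'k-R^{-2}\big(\eta(k''+2\pi k'\cot\pi\xi)+\eta^2k'^2\big),$$
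because the two terms containing $xR'k'$ cancel. This is the remaining part of (13). ∎

## 4. Placing a subsolution below $u$

**Lemma 7.** *Let $0<\mu\le1$ and $h(t)=\int_0^tc-(2-\mu)t$. Assume $\mu t/2\le h(t)\le\bar ct$ for $t\ge T_0$. There is $C_*\ge1$, independent of $\mu$, such that the following holds for all large $T$, uniformly over such speeds $c$.*

*Let $U$ be a subsolution from Proposition 5 on $\Omega=\{t\ge T,\ |y|^2\le\mu t^2\}$. Suppose that $R\le t^2$ on $\Omega$, and that $R\ge C_*h$ where $t=T$ or $|y|^2=\mu t^2$. Then $U\le u$ on $\Omega$ for $x\ge-\int_0^tc$.*

*Proof.* Let $\hat u(t,X)$ be the solution in the fixed frame $X=(x+\int_0^tc,\,y)$. The set
$$\mathcal K=\{v=(v_1,v'):\ 0\le v_1\le2-\mu,\ |v'|^2\le\mu\}$$
has a compact neighbourhood $\mathcal K'$ inside $\{|v|<2,\ v_1<2-\mu/2\}$.

Let $\varphi$ be the Dirichlet ground state of a large ball. For $v\in\mathcal K'$, small $\kappa$ and large $t$, the function $\kappa e^{-v\cdot(X-vt)/2}\varphi(X-vt)$ is a subsolution supported where $f=g$. It lies below $\hat u$ at a fixed large time if $\kappa$ is small. Hence $\hat u\ge\kappa$ on $t\mathcal K'$ for large $t$.

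In this cone, $(1-\hat u)_+$ is a subsolution for $\partial_t-\Delta+\gamma$. Fix $v\in\mathcal K$ and a small $\iota>0$. On the cylinder $t-\iota t\le t'\le t$, $|X-vt|_\infty\le\iota t$, compare it with
$$e^{-\gamma(t'-t+\iota t)}+\sum_i\frac{\cosh\big(\sqrt\gamma(X_i-v_it)\big)}{\cosh(\sqrt\gamma\,\iota t)}.$$
This gives $\hat u\ge1-Ce^{-\gamma't}$ on $t\mathcal K$. Since $\varepsilon\ge t^{-4}$, (U3) yields $U\le u$ for $-\int_0^tc\le x\le-h$. It also yields $U\le0$ for $x\ge h$.

It remains to treat $|x|\le h$. Put $\tau=h/(2\bar c)\le t/2$ and $v=(2-\mu,y/t)\in\mathcal K$. At time $t-\tau$ we have $\hat u\ge\kappa$ on the unit ball about $v(t-\tau)$. The centre of this ball is within $2h+2\tau$ of $X$. Since $f(x,u)\ge-Cu$, the heat kernel gives
$$u(t,x,y)\ge e^{-C'h(t)}\qquad(|x|\le h,\ |y|^2\le\mu t^2)\tag{15}$$
for large $t$, with $C'$ independent of $\mu$.

Take $C_*=2C'+\bar c$. By (U1), $U\le e^{-C'h}$ wherever $R\ge C_*h$ and $|x|\le h$. Thus $U\le u$ on the parabolic boundary of the remaining region, and the comparison principle applies. ∎

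## 5. One dimension

We take $R=R_\sigma$ to solve a perturbation of (3):
$$\Big(1-\frac3{2R}\Big)R'=c-2+\frac{\pi^2}{R^2}-\sigma K_2\mathsf e.\tag{16}$$
Here $K_2$ is large and $\mathsf e>0$ is specified below. The first four terms of (13) then sum to
$$\sigma K_2\mathsf e+\tfrac14(c-2-R')^2.\tag{17}$$

### Proof of Theorem 2

**Step 1: checking the hypotheses.** Take $c_0=\max(c,2)$ and
$$q=R^{-2}+\frac{\delta_+}R,\qquad\mathsf e=R^{-4}+\frac{\delta_+}{R^2}+\Big(\frac{\delta_+}R\Big)^{3/2},\qquad\eta=\sigma\delta_+^{3/2}R^{1/2}.$$
Work in $R\ge R_0$, with $R_0$ so large that $K_2\mathsf e\le q$. If $\delta<0$, impose also $R\le2\pi|\delta|^{-1/2}$. This range is invariant for (16) when $\delta_0$ is small.

Equation (16) and its derivative give, with constants independent of $K_2$,
$$|R'|\le C(R^{-2}+\delta_+),\qquad|c-2-R'|\le Cq,\qquad R|R''|\le Cq|R'|\le C\Big(\mathsf e+\frac{\delta_+^2}R\Big).$$
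So (A1) and (A2) hold with $\varepsilon=C_1q$, for $R_0$ large and $\delta_0$ small. Also $\varepsilon^2\le C\mathsf e$.

If $\delta>0$, then $R'\ge\delta/2$. In all cases, therefore, for large $R_0$,
$$\sigma\eta'-\frac{\pi^2\eta^2}{R^2}\ge\frac18\delta_+^{5/2}R^{-1/2}.$$
Since $k\ge\xi^2$ and $|\eta|/R^2\le\mathsf e$, formulas (13) and (17) yield
$$\sigma H\ge(K_2-C)\mathsf e-C\frac{\delta_+^2}R\xi+\frac18\delta_+^{5/2}R^{-1/2}\xi^2\ge(K_2-C')\mathsf e.$$
The last step minimizes over $\xi$. Fixing $K_2$ large gives (A3).

**Step 2: starting the barriers.** For the subsolution, apply Lemma 7 with $\mu=1$ and $R_-(T_-)=C_*\bar cT_-$. Fix $T_-$ large and then reduce $\delta_0$.

For the supersolution we first need a rough bound. Define $\tilde f=g$ for $x\le0$, and $\tilde f=\min(g(s),r_+s+Cs^2)$ for $x>0$, with $C$ large. Then $\tilde f$ satisfies (F), and $f(x,s)\le\tilde f(x-x_0,s)$ for every $x_0\ge L$.

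Step 1 gives a supersolution $\tilde U$ for $\tilde f$, with lag $\tilde R$ starting from a fixed value at a time $T_1$. Choose $T_1$ large. By (6), (U2) and the Gaussian decay of $u(T_1,\cdot)$ on the right, a translate of $\tilde U$ far to the right lies above $u$ at time $T_1$. It stays above $u$, so (U1) gives
$$u(t,x)\le Ce^{-c_0x/2-\tilde R(t)/2}\qquad(t\ge T_1).$$

If $\delta_0$ is small, $\tilde R$ exceeds any prescribed level within a time that is uniform in $c$. So at some fixed time $T_+$,
$$u\le\min\big(1+\kappa R_0^{-2},\ e^{-c_0x/2-c_0R_0}\big).$$
By (U2), we can start the supersolution for $f$ with $R_+(T_+)=R_0$. Thus $U_-\le u\le U_+$ for $t\ge T:=\max T_\pm$ and $x\ge-ct$.

**Step 3: comparing the ODEs.** Write (3) as $R'=F(R)$. We claim that
$$|R_\sigma-R_c|+R_c^{-1}\le C(t^{-1/3}+|\delta|^{1/2}).\tag{18}$$

Suppose $\delta\ge0$. Both equations have right-hand side comparable to $\delta+R^{-2}$, so $R_\sigma\asymp R_c\asymp t^{1/3}+\delta t$. Let $\tau(R)=\int_2^Rds/F(s)$, so that $\tau(R_c(t))=t$. Since $\mathsf e/F^2\le C(1+\delta R^2)^{-3/4}$,
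$$|\tau(R_\sigma(t))-t|\le C+C\int_2^{R_\sigma}\frac{\mathsf e}{F^2}\,ds\le C\min(R_c,\delta^{-1/2}).$$
Multiplying by $C(\delta+R_c^{-2})$ gives (18).

Suppose $\delta<0$. Then $\mathsf e=R^{-4}$ and $R_c\asymp\min(t^{1/3},|\delta|^{-1/2})$. In our range,
$$F'(R)=-2\pi^2R^{-3}+O(R^{-4}),\qquad0<F(R_c)\le\pi^2R_c^{-2}+O(R_c^{-3}).$$
Put $Z_\pm=R_c\pm C_2/R_c$. Once $R_c$ exceeds a constant depending on $C_2$,
$$\pm\big(Z_\pm'-F(Z_\pm)\big)\ge C_2R_c^{-4}.$$
For large $C_2$, the functions $Z_\pm$ are therefore upper and lower solutions of (16). If $\delta_0$ is small, both $R_c$ and $R_\sigma$ reach any fixed level in bounded time. Hence bounded time shifts of $Z_\pm$ enclose $R_\sigma$ after a bounded time. Such a shift changes $R_c$ by $O(R_c^{-2})$, which proves (18).

Since $\varepsilon\le C/R$, the two-sided bound follows from (U1) and (18). For (4), use (U4) and $RR'=\delta R+O(R^{-1}+\delta_+)$. ∎

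At $c=2$, equation (3) integrates to $R^3-\frac94R^2=3\pi^2t-1$. This proves Theorem 1 for $d=1$. Scaling $x\mapsto\lambda x$, $t\mapsto\lambda^2t$ and using (5) gives the level-set formulas of Corollary 4.

### Proof of Theorem 3

We may assume $\nu\le1/6$. Note that $|c-2|\le Ct^{-1/2-\nu}$. Take $c_0=2$, $\bar c=3$, $\eta=0$ and
$$q=R^{-2}+t^{-1/2-\nu},\qquad\mathsf e=R^{-4}+t^{-1-2\nu}+Rt^{-3/2-\nu}.$$
Given $K_2$, choose $\iota$ small, then $R_0$ large, then $T$ large. In the region $R_0\le R\le\iota t$, $t\ge T$, we have $K_2\mathsf e\le q$ and $|R'|\le Cq$. The region is invariant for (16), and in it
$$K_2R|\mathsf e'|\le K_2\mathsf e\,(4|R'|+2\iota)\le\mathsf e.$$
Differentiating (16) now gives $R|c'|+R|R''|\le C\mathsf e$, with $C$ independent of $K_2$.

Thus (A1) and (A2) hold with $\varepsilon=C_1q$, and $\varepsilon^2\le C\mathsf e$. By (13) and (17), $\sigma H\ge(K_2-C)\mathsf e$. So (A3) holds for large $K_2$.

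The solutions satisfy
$$R^{-2}-Ct^{-1/2-\nu}\le R'\le C(R^{-2}+t^{-1/2-\nu}).$$
Comparison with powers of $t$ gives $\kappa t^{1/4+\nu/2}\le R_\sigma\le Ct^{1/2-\nu}$. Hence $R_\sigma\to\infty$, and $\mathsf e=O(t^{-1-2\nu})$ is integrable.

Start the supersolution as in Step 2 above, now using $\tilde R\to\infty$. Start the subsolution by Lemma 7, with $\mu=\iota/(2C_*)$ and $R_-(T)=\iota T$.

Finally, let $R$ be the solution of (3) in the statement. Put $Q(s)=s-\frac32\log s$, so that $\frac14\le Q'\le1$ for $s\ge2$. The function $D=|Q(R_\sigma)-Q(R)|$ satisfies
$$D'\le-\pi^2|R_\sigma^{-2}-R^{-2}|+K_2\mathsf e.$$
So $D$ is bounded. It follows that $D'\le-\kappa R^{-3}D+K_2\mathsf e$, and $D\to0$ if $\int^\infty R^{-3}=\infty$. Property (U1) completes the proof. ∎

## 6. Proof of Theorem 1 for $d\ge2$

Take $c=c_0=2$, $\eta=0$ and $\ell(t)=(3\pi^2t)^{1/3}$. Fix a small $\nu>0$. We will choose $\mu$ small and then $T$ large. Implied constants may depend on $\nu$, but not on $\mu$ or $T$.

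**The two lags.** On $\Omega=\{t\ge T,\ |y|^2\le\mu t^2\}$, set
$$R=\ell+b+w-\sigma\rho,\qquad w=\alpha(\zeta)\frac{|y|^2}t,\qquad\zeta=\log(|y|t^{-2/3}).$$
Here $\rho(t)>0$ solves $t\rho'=-\nu\rho/(1+\rho)$, so $\rho$ decreases to $0$. Its purpose is to absorb the initial discrepancy.

For $\sigma=1$, take
$$\alpha\equiv\alpha_0=\tfrac1{12}-\nu,\qquad b=\tfrac34+3(d-1)\alpha_0-3\nu,\qquad\rho(T)=0.99\,\ell(T).$$
For $\sigma=-1$, take
$$\alpha_0=\tfrac1{12}+\nu,\qquad(\tfrac23-\nu)b=\tfrac12+2(d-1)\alpha_0+2\nu,\qquad\rho(T)=C_*\mu T.$$
In this second case, let $\alpha$ be smooth with $0\le\alpha'\le\nu\alpha$, equal to $\alpha_0$ near $-\infty$, and equal to $C_*$ wherever $C_*e^{2\zeta}\ge\nu/4$. In both cases $b=\frac{d+2}4+O(\nu)$.

Let $q=t^{-2/3}+|y|^2/t^2$ and $\varepsilon=C_1q$. Then $tq/C\le R\le C\mu t$. Since $\alpha'$ has compact support, direct differentiation gives
$$|R_t|+|\nabla R|^2+|\Delta'R|+|V|\le Cq,\qquad V=\ell'+O\Big(\frac{1+w}t\Big),$$
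$$|V_t|\le Cq/t,\qquad|\nabla V|\le C\sqrt q/t,\qquad|\Delta'V|\le Ct^{-2}.$$
Hence $[V]+[\varepsilon]\le C\varepsilon/t$, and (A1) and (A2) hold for small $\mu$ and large $T$. We also have $t\Delta'w=2(d-1)\alpha_0+O(wt^{-1/3})$, because $w\ge\kappa t^{1/3}$ wherever $\alpha\ne\alpha_0$.

Put $G(m)=\frac\ell3\big(1-\frac{\ell^2}{(\ell+m)^2}\big)$. Using $\ell'=\pi^2/\ell^2=\ell/(3t)$, formula (14) becomes
$$-tH=G(b+w-\sigma\rho)-\frac\ell{2R}+t(w_t+|\nabla w|^2)-2(d-1)\alpha_0-\sigma t\rho'+O(\mathcal R),\tag{19}$$
where
$$\mathcal R=(1+w)t^{-1/3}+\mu w+\mathbf 1_{\{\sigma=-1\}}t^{-2/3}\rho.$$
Here we used $t\varepsilon^2+tR[V]\le CqR\le C\mathcal R$. In particular, the margin required in (A3) is also $O(\mathcal R/t)$.

**Upper barrier.** By concavity, $G(m)\le\frac23m$. Also
$$\frac\ell R\ge1-\frac{b+w}\ell,\qquad t(w_t+|\nabla w|^2)=(4\alpha_0-1)w.$$
So (19) gives
$$-tH\le-\nu-4\nu w+C\mathcal R,$$
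and (A3) holds for small $\mu$ and large $T$.

We now compare $u$ with this barrier. The KPP inequality and the heat kernel give $u\le e^{-x-|y|^2/(5t)}$ for large $t$. Moreover, $u$ lies below the one-dimensional solution with datum $\sup_yu_0$. Section 5 and (U1) therefore give $u\le e^{-x-\ell/3}$ for large $t$.

At $t=T$,
$$2R\le\frac16\cdot\frac\ell3+\frac56\cdot\frac{|y|^2}{5t}.$$
On $|y|^2=\mu t^2$ we have $2R\le|y|^2/(5t)$. So $u\le e^{-x-2R}$ on the parabolic boundary. By (6), (U2) and the comparison principle, $u\le U_+$ on $\Omega$.

**Lower barrier.** For $m\ge0$ we have $G(m)\ge(\frac23-\nu)\min(m,\nu\ell)$. Also
$$t(w_t+|\nabla w|^2)\ge(4\alpha-1-\nu)w.$$
Where $\alpha\ne C_*$, we have $b+w\le\nu\ell/2$. Where $\alpha=C_*$, the coefficient $4\alpha-1-\nu$ is at least 2. In both cases, (19) gives
$$-tH\ge\nu+2\nu w+\tfrac12\min(\rho,\nu\ell/2)-C\mathcal R.$$
Since $\rho\le C_*\mu t$, the minimum absorbs the term $Ct^{-2/3}\rho$ for small $\mu$ and large $T$. The first two terms absorb the rest of $\mathcal R$. So (A3) holds.

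Here $h(t)=\mu t$, and $R\ge C_*\mu t$ on the parabolic boundary of $\Omega$. Lemma 7 gives $U_-\le u$ for $x\ge-2t$.

**Conclusion.** For $|y|\le Y\sqrt t$ and $t\to\infty$, both lags equal
$$\ell(t)+\frac{d+2}4+\frac{|y|^2}{12t}+O\big(\nu(1+Y^2)\big)+o(1),$$
with an implied constant depending only on $d$. Apply (U1) and let $\nu\to0$. ∎

## 7. Complements

**An absorbing wall.** Theorems 1–3 also hold on $x<0$ with $f=g$ and $u=0$ at $x=0$. In this case $a=0$ and $\psi=-x$. Two changes are needed.

1. Take $\chi=1+L^2-\frac12(x+L)_+^2$. Proposition 5 then holds on $x<0$ with the same proof, and $\sigma U>0$ at the wall.
2. Estimate (15) holds with an extra factor $\min(1,|x|)$. To see this, replace the heat kernel by a chain of $O(h)$ Harnack inequalities in $x\le-1$, and finish with Hopf's lemma. The subsolution is bounded above with the same factor, since $U_-\le JN\psi$ near the wall.

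For $d=1$, constant $c$, $g(s)=s(1-s)$ and $u_0=1$, the solution is the survival probability of branching Brownian motion with absorption. Formula (4) gives this probability up to a factor $1+o(1)$ throughout the crossover $t\asymp|c-2|^{-3/2}$ studied in [7].

**Extinction in Corollary 4.** Let $c\le-c_m$ and $c_b=0$. Let $f_b$ be the bistable reaction and $\phi_b$ its decreasing standing front. Lemmas 3.5, 6.2(i) and 7.1 of [15] give two facts. First, $u\to0$ uniformly on every half-line $x\le x_0$. Second,
$$u(t,x)\le\phi_b(|x+ct|-C)+Ce^{-\gamma t}+Ce^{-\gamma x}\quad\text{for large }t\text{ and }x.\tag{20}$$

Let $W$ solve $W_t=W_{XX}+f_b(W)$ with datum $\phi_b(|X|-C)$. This datum is a minimum of two steady states, so $W$ decreases to a steady state $W_\infty$ vanishing at $\pm\infty$. Its first integral is
$$\tfrac12(W_\infty')^2+\int_0^{W_\infty}f_b=0.$$
Because $c_b=0$, we have $\int_0^sf_b<0$ for $0<s<1$. Evaluating the first integral at a maximum gives $W_\infty=0$.

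In the frame $X=x+ct$, every limit of time translates of $u$ is an entire solution of the bistable equation. By (20), it lies below $W(0,\cdot)$ at all times. It therefore lies below $W(\tau,\cdot)$ for every $\tau$, and so it vanishes. Thus $u\to0$ locally uniformly in $X$. The two facts above make the convergence uniform. ∎
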